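\documentclass[a4paper]{lipics-v2021}
\nolinenumbers
\hideLIPIcs

\title{Which Data Structures Can Be Made Retroactive?}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Cell probe models and lower bounds}
\keywords{Retroactivity, time travel, trichotomy, quantum cell-probe model}

\newcommand\ADT{\mathcal{A}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\FF{\mathbb{F}}
\newcommand\EE{\mathbb{E}}
\newcommand\tr{\operatorname{tr}}
\def\defn#1{\textbf{\textit{\boldmath #1}}}

\begin{document}
\maketitle

\begin{abstract}
We determine, unconditionally, the cost of retroactivity for a whole class of data structures: those with a constant number of registers whose operations evaluate polynomials modulo a word-size prime. We work in the cell-probe model with words of at least $m\log m$ bits, where $m$ bounds the length of the timeline. If each update has an argument that makes it do nothing, then partial retroactivity costs $\Theta(1)$, $\Theta(\log m)$, or $\Theta(m)$ per operation, and we characterize the three cases. More generally, if a constant number of updates suffice to reach a generic state, then the cost is given, up to a factor of $\log m$, by the number of algebraically independent parameters in a stretch of history. This general lower bound, and with it the $\Omega(m)$ case, holds even against amortized bounded-error quantum data structures that probe a quantum memory in superposition.
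\end{abstract}

\section{Introduction}

Science fiction disagrees about how the present responds to a change in the past. In \emph{A Sound of Thunder} (Ray Bradbury, 1952), one crushed butterfly alters an election millions of years later. In \emph{The End of Eternity} (Isaac Asimov, 1955), the consequences of an edit are orderly enough to be calculated by a bureaucracy. Presumably the two worlds run on different laws. Which laws allow the new present to be computed quickly, and which force all of history to be replayed?

This is a question about data structures. A \emph{partially retroactive} data structure \cite{DIL} maintains a timeline of at most $m$ updates, subject to insertion and deletion of updates anywhere in the timeline, and answers queries about the present. A \emph{fully retroactive} one also answers queries about the past. Three general methods are familiar. If updates commute, a change to the past can be applied in the present \cite{DIL}. If stretches of history have short summaries that can be combined, the summaries can be kept in a balanced tree (compare \cite{DKLSY}). Otherwise one can roll back and replay, at a cost of $O(m)$ updates.

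Existing lower bounds exhibit particular data structures for which rollback is essentially optimal \cite{DIL,CDHL}. Chung, Demaine, Hendrickson, and Lynch \cite{CDHL} end their paper by asking for more. Which problems admit retroactivity with low overhead? What makes the others resist it? And do the lower bounds survive quantum computation, as they must if they are to say anything about physics?

\subsection{Our Results}

We answer these three questions for broad classes of \defn{arithmetic} abstract data types (ADTs), when words are long. An arithmetic ADT has a constant number of registers. Each update replaces them by fixed polynomials in the registers and the update's arguments, and each query returns such a polynomial. Arithmetic is modulo a $w$-bit prime $p$, where $w$ is the word size, so without retroactivity every operation takes constant time.

Costs are measured in cell probes. Throughout, the ADT is fixed, $m$ is sufficiently large, $w\ge m\log m$, and $p$ is any $w$-bit prime outside a set of $2^{O(m)}$ exceptions. The exceptions are a vanishing fraction of the $w$-bit primes.

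Call an update \defn{skippable} if some integer argument makes it leave every state unchanged. Call an ADT \defn{commutative} if its answers do not depend on the order of the updates. Call it \defn{tame} if a constant, independent of the timeline, bounds the degree of every answer in the arguments of any one update call. These are properties of the integer polynomials, before reduction modulo $p$.

\begin{theorem}[Trichotomy]\label{thm:tri}
Consider an arithmetic ADT whose updates are all skippable and affect at least one answer. The optimal cost per operation is as follows.
\begin{center}
\begin{tabular}{lcc}
 & partially retroactive & fully retroactive\\\hline
commutative (hence tame) & $\Theta(1)$ & $\Theta(\log m)$\\
tame but not commutative & $\Theta(\log m)$ & $\Theta(\log m)$\\
not tame & $\Theta(m)$ & $\Theta(m)$
\end{tabular}
\end{center}
The upper bounds are deterministic and worst-case, and the lower bounds are amortized. The $\Omega(\log m)$ bounds hold against zero-error randomized data structures. The $\Omega(m)$ bounds hold against bounded-error quantum data structures.
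\end{theorem}

So for these ADTs, one of the three familiar methods is always optimal. For example, take two readable registers $x$ and $y$. The update $(x,y)\gets(x+a,\,y+a^2)$ is in the first row. The pair of updates $x\gets x+a$ and $y\gets y+ax^2$ is in the second. Adding $x\gets x+ay$ to this pair moves it to the third.

The linear lower bound comes from a theorem that allows arbitrary polynomial updates. Regard the arguments of a stretch of at most $m$ updates as variables. Let $d(m)$ be the largest number of algebraically independent answers that can be obtained by varying what happens before and after such a stretch. Call an ADT \defn{steerable} if the states reachable by $O(1)$ updates are dense among all reachable states (Definition~\ref{def:steer}). This holds if all updates are skippable. It also holds if $O(1)$ updates can load any state, a hypothesis also used in \cite{Chen}.

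\begin{theorem}[Characterization]\label{thm:dim}
Every arithmetic ADT has a deterministic fully retroactive implementation with $O((1+d(m))\log m)$ probes per operation. If the ADT is steerable, then every partially retroactive implementation, even a bounded-error quantum one, needs $\Omega(d(m))$ amortized probes per operation.
\end{theorem}

The upper bound is a balanced tree of summaries, and it uses the free computation of the cell-probe model. Thus for steerable ADTs, no classical or quantum technique beats such a tree by more than a logarithmic factor. The theorem fails without steerability (Remark~\ref{rem:steer}).

The jump from logarithmic to linear cost also extends beyond Theorem~\ref{thm:tri}. Call an update \defn{overwriting} if the new state does not depend on the old one.

\begin{theorem}[Gap]\label{thm:gap}
Consider a steerable arithmetic ADT in which every update, with at most one exception, is skippable or overwriting. Either full retroactivity costs $O(\log m)$, or partial retroactivity costs $\Omega(m)$ even for quantum data structures.
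\end{theorem}

This covers every system that evolves by a single polynomial law from a state that can be set at will.

Long words are a real restriction. For shorter words, applying our results to a shorter timeline gives the hard ADTs a lower bound of $\Omega(\min\{m,w/\log w\})$. We prove no polynomial bound for $w=O(\log m)$. In that regime, the best cell-probe bounds known for explicit dynamic problems are roughly quadratic in the logarithm \cite{Larsen,Ko}.

\subsection{Related Work}

Demaine, Iacono, and Langerman \cite{DIL} proved an $\Omega(m)$ bound in algebraic models by reduction from polynomial evaluation. They also proved an $\Omega(\sqrt{m/\log m})$ cell-probe bound, based on work of Frandsen, Hansen, and Miltersen \cite{FHM}. For polynomial evaluation itself, a classical $\Omega(m)$ cell-probe bound with long words can be derived from Miltersen's static bound \cite{Miltersen}. We therefore claim no novelty for the existence of one classically hard ADT. Our contributions are the classification and its validity against quantum computation.

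Chung et al.~\cite{CDHL}, building on Chen et al.~\cite{Chen}, proved an $m^{1-o(1)}$ overhead under any of three conjectures, about CircuitSAT, online $(\min,+)$ products, and 3SUM. Their results do not need long words. However, the 3SUM conjecture and the APSP conjecture, which motivated the $(\min,+)$ assumption, have since been refuted \cite{AW}. Refutations of SETH, which motivated the CircuitSAT assumption, have also been announced (see \cite{Chukhin}).

The closest classifications concern a \emph{finite} set of states. Frandsen, Miltersen, and Skyum \cite{FMS} studied the maintenance of a product in a fixed finite monoid. Amarilli, Jachiet, and Paperman \cite{AJP} obtained a conditional trichotomy for this problem and for regular languages. All costs there are at most logarithmic, so the question of when history must be replayed does not arise.

Sen and Venkatesh \cite{SV} studied quantum probes to a static classical table, and proved predecessor lower bounds for restricted, address-only probes. We allow unrestricted probes to a memory that is itself quantum.

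\subsection{Techniques}

The proofs rest on three ideas.
\begin{enumerate}
\item \emph{Sampling a quantum memory.} Cell sampling \cite{PTW,Larsen} shows that a few cells answer many queries. A quantum query can touch all cells at once. But if we keep each cell with probability $\theta$ and erase the rest, its success probability is a low-degree polynomial in $\theta$, as in the polynomial method \cite{Beals}. Interpolation shows that a noticeable success probability survives when almost everything is erased. We finish with the calculation behind the pretty good measurement and leftover hashing \cite{BK,TSSR}.
\item \emph{Short experiments suffice.} The definition of $d(m)$ allows arbitrarily long histories before and after the stretch. Steerability and the Hilbert basis theorem reduce both to constant length, so each experiment costs $O(1)$ retroactive operations.
\item \emph{Redundancy repeats.} Suppose that an infinitesimal change to one update can be cancelled by changes to later updates. Then the same is true wherever that sequence of update types occurs. So the dimension of a periodic history either grows with every period or stays bounded. In the bounded case, skippable updates yield a matrix representation. This last step is in the spirit of Ramanujam's theorem on finite-dimensional groups of automorphisms \cite{Ramanujam} and of Sontag's realization theory \cite{Sontag}. The latter also uses chain conditions to shorten experiments, and relates bounded degree to matrix realizations.
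\end{enumerate}
The logarithmic lower bounds use the information-transfer method of P\u{a}tra\c{s}cu and Demaine \cite{PD}.

\subsection{Outline}

Section~\ref{sec:defs} defines the ADTs, the models, and $d(m)$. Section~\ref{sec:sampling} proves the sampling lemma. Sections~\ref{sec:dim}, \ref{sec:gap}, and~\ref{sec:tri} prove Theorems~\ref{thm:dim}, \ref{thm:gap}, and~\ref{thm:tri}, respectively.

\section{Definitions}\label{sec:defs}

In this section, we set up the objects to be classified. Logarithms are binary, and hidden constants depend only on the ADT.

\begin{definition}[Arithmetic ADT]
An \defn{arithmetic ADT} $\ADT$ with $k$ registers consists of
\begin{itemize}
\item an initial state $x_0\in\ZZ^k$;
\item finitely many update types $u$, each with a polynomial map $P_u\in\ZZ[x,a]^k$, where the call $u(a)$ replaces the state $x$ by $P_u(x,a)$; and
\item finitely many query types $q$, each with a polynomial $Q_q\in\ZZ[x,b]$, where the call $q(b)$ returns $Q_q(x,b)$.
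\end{itemize}
Here $a$ and $b$ are tuples of fixed, possibly zero, length. Data structures implement $\ADT$ over $\FF_p$. Algebraic statements about $\ADT$ refer to integer arguments unless we say otherwise.
\end{definition}

A \defn{segment} is a sequence of update calls, and a \defn{pattern} is a sequence of update types. We write $\sigma(a)$ for the segment with pattern $\sigma$ and combined arguments $a$, and $P_\sigma(x,a)$ for its effect on the state $x$.

\begin{definition}[Steerable]\label{def:steer}
$\ADT$ is \defn{steerable} if there is a constant $\ell$ with the following property. Every polynomial in $\QQ[x]$ that vanishes on the states reachable from $x_0$ by at most $\ell$ calls vanishes on all reachable states.
\end{definition}

\subsection{Retroactivity and Probes}

Following \cite{CDHL}, a retroactive data structure maintains an initially empty segment, the timeline. An operation inserts a call at a given position, deletes the call at a given position, or asks a query. Under partial retroactivity, queries refer to the state after the whole timeline. Under full retroactivity, they refer to the state after a given prefix. The timeline never has more than $m$ calls.

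The memory has $2^w$ cells of $w$ bits, initially zero. Each operation starts with a fresh private workspace holding its input, and pays only for probes to memory. Its algorithm may depend arbitrarily on $m$, $w$, and $p$. The \defn{amortized cost} is the least $\tau\ge1$ such that every sequence of $n$ operations from the initial state makes at most $\tau n$ probes in expectation.

In the \defn{quantum} model, each cell holds $w$ qubits. A probe swaps a workspace register with the cell named by a second register, which may be in superposition. Between probes, the algorithm applies arbitrary quantum operations to its workspace, and measurement outcomes determine when it stops. In every fixed operation sequence, each query must be correct with probability at least $2/3$. Two swaps simulate a classical probe.

A memory state is \defn{$s$-sparse} if it is supported on basis states with at most $s$ nonzero cells. Once all measurement outcomes and the final basis state of the workspace are fixed, $t$ probes act on the memory as a linear combination of products of $t$ single-cell operators. This has two consequences:
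\begin{itemize}
\item Conditioned on at most $s$ probes having been made in total, the memory is $s$-sparse.
\item An algorithm making at most $t$ probes to a memory in state $\rho$ outputs $z$ with probability $\tr(E_z\rho)$. Here $E_z\succeq0$, $\sum_zE_z=I$, and each $E_z$ is a sum of operators acting on at most $2t$ cells each.
\end{itemize}

\subsection{Dimension}

A \defn{context} $c=(\alpha,\beta,q(b))$ consists of two segments and a query call, all with integer arguments. Let $F_{\sigma,c}\in\ZZ[a]$ be the answer to $q(b)$ after the timeline $\alpha\,\sigma(a)\,\beta$. An \defn{observable} is the polynomial in $x$ giving the answer to a fixed query call after running a fixed segment from the state $x$.

\begin{definition}[Dimension]
The \defn{dimension} $d(\sigma)$ of a pattern is the largest number of polynomials $F_{\sigma,c}$, over all contexts $c$, that are algebraically independent over $\QQ$. Let $d(m)=\max_{|\sigma|\le m}d(\sigma)$.
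\end{definition}

By the Jacobian criterion, $d(\sigma)$ is the rank over $\QQ(a)$ of the matrix $J_\sigma=(\partial F_{\sigma,c}/\partial a_j)$. This matrix has a row for each context and a column for each argument. In particular, $d(m)=O(m)$.

\begin{lemma}\label{lem:extend}
Every linear dependence among the columns of $J_\sigma$ also holds among the corresponding columns of $J_{\sigma'\sigma\sigma''}$. Consequently, $d(\sigma\sigma')\le d(\sigma)+d(\sigma')$.
\end{lemma}

\begin{proof}
After clearing denominators, a dependence is an operator $D=\sum_jr_j(a)\,\partial/\partial a_j$ with polynomial coefficients that annihilates every $F_{\sigma,c}$. Fixing integer arguments for $\sigma'$ and $\sigma''$ turns $F_{\sigma'\sigma\sigma'',c}$ into some $F_{\sigma,c'}$. So $DF_{\sigma'\sigma\sigma'',c}$ vanishes for all such arguments, and is therefore the zero polynomial. For the inequality, the two groups of columns of $J_{\sigma\sigma'}$ have ranks at most $d(\sigma)$ and $d(\sigma')$.
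\end{proof}

We also use three standard counting facts, where $\Delta\ge1$.
\begin{description}
\item[Schwartz--Zippel.] A nonzero polynomial of degree at most $\Delta$ over $\FF_p$ vanishes on at most a $\Delta/p$ fraction of the points.
\item[B\'ezout inequality \cite{Heintz}.] Over an algebraically closed field, the common zero set of $n$ polynomials of degree at most $\Delta$ has at most $\Delta^n$ irreducible components. With $n$ variables, it thus has at most $\Delta^n$ points at which the Jacobian determinant is nonzero.
\item[Point count \cite{CM}.] An irreducible affine variety over $\overline{\FF}_p$ of dimension $e$ and degree $\delta$ has at most $\delta p^e$ points with coordinates in $\FF_p$.
\end{description}

\section{Sampling the Cells of a Quantum Memory}\label{sec:sampling}

In this section, we prove a static lower bound. A sparse quantum memory cannot support fast evaluation of a large family of functions that rarely agree.

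\begin{lemma}\label{lem:sampling}
Let $\mathcal C$ be a set of $N$ functions on a finite set $Y$, any two of which agree on at most an $\eta$ fraction of $Y$. Let $s\ge6$ and $t\ge1$ be integers, and let $\rho_f$ be an $s$-sparse memory state for each $f\in\mathcal C$. Suppose that one algorithm, given $y$ and the memory $\rho_f$, makes at most $t$ probes and outputs $f(y)$ with probability at least $1/4$, for independent uniform $f$ and $y$. Then
\[ s^{-16t}\le\eta+2^{16tw}/N. \]
\end{lemma}

\begin{proof}
Let $E_{y,z}$ be the operator describing output $z$ on input $y$.

\emph{Step 1: erase most cells.} Keep each cell independently with probability $\theta$, and reset the others to zero. Let $\rho_f^\theta$ be the resulting mixed state, and let
\[ \lambda(\theta)=\EE_{f,y}\tr\bigl(E_{y,f(y)}\,\rho_f^\theta\bigr). \]
The expectation of an operator on at most $2t$ cells depends only on which of those cells are kept. So $\lambda$ is a polynomial of degree at most $2t$. It is nonnegative on $[0,1]$, and $\lambda(1)\ge1/4$. Lagrange interpolation at $0,\delta,\dots,2t\delta$, with $\delta=1/(2ts^2)$, gives
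\[ \frac14\le\max_j\lambda(j\delta)\sum_{j=0}^{2t}\frac{\delta^{-2t}}{j!\,(2t-j)!}
=\max_j\lambda(j\delta)\,\frac{(2/\delta)^{2t}}{(2t)!}
\le\max_j\lambda(j\delta)\,(2es^2)^{2t}. \]
Because $s\ge6>2e$, some $\theta\le s^{-2}$ has $\lambda(\theta)\ge s^{-6t}/4\ge s^{-7t}$. Fix this $\theta$.

\emph{Step 2: pass to a small space.} Let $\Pi$ project onto the basis states with at most $8t$ nonzero cells. Such a state is described by $8t$ address--value pairs, so $\Pi$ has rank at most $2^{16tw}$. Resetting cells acts classically on the distribution over basis states, so
\[ \tr\bigl((I-\Pi)\rho_f^\theta\bigr)\le\binom{s}{8t}\theta^{8t}\le s^{-8t}. \]
Put $\xi_f=\Pi\rho_f^\theta\Pi$. Every $\rho\succeq0$ satisfies $\rho\preceq2\Pi\rho\Pi+2(I-\Pi)\rho(I-\Pi)$. Hence
\[ \mu:=\EE_{f,y}\tr\bigl(E_{y,f(y)}\,\xi_f\bigr)\ge\tfrac12s^{-7t}-s^{-8t}\ge s^{-8t}. \]

\emph{Step 3: a small space predicts poorly.} Let $\xi=\sum_f\xi_f$, so $\tr\xi\le N$. Taking inverses on the support of $\xi$, define
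\[ \kappa(f,g)=\tr\bigl(\xi^{-1/2}\xi_f\,\xi^{-1/2}\xi_g\bigr)\ge0. \]
Then $\sum_{f,g}\kappa(f,g)=\tr\xi\le N$. Since $\xi_f\preceq I$, we also have $\sum_f\kappa(f,f)\le\operatorname{rank}\xi\le2^{16tw}$.

Fix $y$, and let $\xi_{y,z}$ be the sum of the $\xi_f$ with $f(y)=z$. Apply Cauchy--Schwarz to the operators $\xi^{1/4}E_{y,z}\xi^{1/4}$ and $\xi^{-1/4}\xi_{y,z}\xi^{-1/4}$:
\[ \Bigl(\sum_z\tr(E_{y,z}\xi_{y,z})\Bigr)^2
\le\Bigl(\sum_z\tr\bigl(E_{y,z}\xi^{1/2}E_{y,z}\xi^{1/2}\bigr)\Bigr)
\sum_{f,g\,:\,f(y)=g(y)}\kappa(f,g). \]
The first factor on the right is at most $\sum_z\tr(E_{y,z}\xi)\le N$. The second has average at most $\eta N+2^{16tw}$ over $y$. The left side has average at least $(N\mu)^2$. So $\mu^2\le\eta+2^{16tw}/N$, and Step 2 completes the proof.
\end{proof}

\section{Upper and Lower Bounds from Dimension}\label{sec:dim}

In this section, we prove Theorem~\ref{thm:dim}. We will need two estimates, both by induction on the length of the timeline. An answer after at most $m$ updates, viewed as a polynomial in all arguments, has degree at most $\Delta=2^{O(m)}$. The absolute values of its coefficients sum to at most $2^{2^{O(m)}}$.

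\begin{lemma}\label{lem:tree}
Every arithmetic ADT has a fully retroactive implementation with $O((1+d(m))\log m)$ probes per operation.
\end{lemma}

\begin{proof}
Call two segments over $\FF_p$ of the same length $n\le m$ \emph{equivalent} if they give the same answer modulo $p$ in every context with at most $m-n$ updates. The classes of two segments of total length at most $m$ determine the class of their concatenation, because we can replace one segment at a time.

We count the classes that meet a fixed pattern $\sigma$. Let $\Phi$ be the polynomial map whose coordinates are the $F_{\sigma,c}\bmod p$, for the finitely many such contexts with arguments in $\{0,\dots,p-1\}$. Any $d(m)+1$ of the $F_{\sigma,c}$ satisfy a nonzero polynomial relation. Scaled to have coprime integer coefficients, this relation stays nonzero modulo $p$. So the closure $V$ of the image of $\Phi$ over $\overline{\FF}_p$ is an irreducible variety of dimension $e\le d(m)$.

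Intersecting $V$ with $e$ generic hyperplanes leaves $\deg V$ points, all in the image of $\Phi$. Their preimage is defined by $e$ equations of degree at most $\Delta$, and each of its components maps to a single point. So $\deg V\le\Delta^e$ by the B\'ezout inequality, and $\Phi$ takes at most $(\Delta p)^{d(m)}$ values over $\FF_p$. There are $2^{O(m)}$ patterns, so a class can be named in $O(1+d(m))$ words.

Store the timeline at the leaves of an AVL tree. At each node, store the length and class of the segment below it. An insertion or deletion recomputes $O(\log m)$ nodes from their children. A query reads the classes of the $O(\log m)$ nodes that make up its prefix, and these determine the answer.
\end{proof}

For the lower bound, we must expose the dimension using few retroactive operations.

\begin{lemma}\label{lem:short}
If $\ADT$ is steerable, there is a constant $\ell$ such that, for every pattern $\sigma$, the rows of $J_\sigma$ for contexts with $|\alpha|,|\beta|\le\ell$ already have rank $d(\sigma)$.
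\end{lemma}

\begin{proof}
The gradients of the observables generate a submodule of $\QQ[x]^k$. By the Hilbert basis theorem, it is generated by the gradients of finitely many observables $o_1,\dots,o_h$. Take $\ell$ large enough for Definition~\ref{def:steer}, and at least the length of the segments defining the $o_i$.

Suppose that $D=\sum_jr_j(a)\,\partial/\partial a_j$, with polynomial coefficients, annihilates $F_{\sigma,c}$ for all the short contexts. It suffices to show that it does so for all contexts. For an observable $o$, put
\[ f_o(x,a)=D\bigl(o(P_\sigma(x,a))\bigr)=\nabla o(P_\sigma(x,a))\cdot DP_\sigma(x,a). \]
By assumption, $f_{o_i}(x,\cdot)=0$ whenever $x$ is reachable by at most $\ell$ calls. Applying steerability to the coefficient of each monomial in $a$, we get $f_{o_i}(x,\cdot)=0$ for every reachable $x$. Any observable has $\nabla o=\sum_ig_i\nabla o_i$ for some polynomials $g_i$. Hence $f_o=\sum_ig_i(P_\sigma)f_{o_i}$ also vanishes at every reachable $x$, which is the claim.
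\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Only the lower bound remains, and we may assume $d(m)\ge1$.

\emph{A large family of functions.} By Lemma~\ref{lem:extend}, some pattern $\sigma$ of length at most $\lceil m/2\rceil$ has $d(\sigma)\ge d(m)/2$. By Lemma~\ref{lem:short}, there are $d(\sigma)$ short contexts whose rows are independent. A short context has one of $O(1)$ shapes, where a shape consists of two patterns and a query type. So $n=\Omega(d(m))$ of these contexts, with $n\ge1$, share a shape. Let $G(y,a)$ be the answer for this shape, where $y$ lists the arguments of the context.

By independence, there is a tuple $a'$ of $n$ of the variables in $a$ such that
\[ \det\bigl(\partial G(y_i,a)/\partial a'_j\bigr)_{i,j\le n} \]
is a nonzero integer polynomial in $y_1,\dots,y_n,a$. Its coefficients have magnitude $2^{2^{O(m)}}$, so it vanishes identically modulo only $2^{O(m)}$ primes. These are the exceptional primes.

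For any other $w$-bit prime, the determinant has degree at most $n\Delta\le p/2$. By Schwartz--Zippel and averaging, we can fix the $y_i$ and the arguments outside $a'$ so that it is nonzero for at least $p^n/2$ values of $a'$. By the B\'ezout inequality, at most $\Delta^n$ of these values give the same tuple $(G(y_i,a))_{i\le n}$.

Let $\mathcal C$ be the set of functions $y\mapsto G(y,a)$ over $\FF_p$. We have just bounded its size $N$, and Schwartz--Zippel bounds the agreement $\eta$ between distinct members:
\[ N\ge\frac{p^n}{2\Delta^n}\ge2^{nw/2},\qquad \eta\le\frac{\Delta}{p}\le2^{-w/2}. \]

\emph{The operation sequence.} Take a partially retroactive implementation with amortized cost $\tau$. For each $f\in\mathcal C$, choose $a$ with $f=G(\cdot,a)$, and run the following operations.
\begin{itemize}
\item Insert the calls of $\sigma(a)$.
\item Perform $m$ rounds, each with an independent uniform $y$:
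\begin{itemize}
\item Insert the first segment of the context $y$ at the beginning, and its second segment at the end.
\item Ask the query of the context, whose correct answer is $f(y)$.
\item Delete the calls inserted in this round.
\end{itemize}
\end{itemize}
The timeline has at most $\lceil m/2\rceil+2\ell\le m$ calls, and there are at most $(4\ell+2)m$ operations. Let $t=\lceil10(4\ell+2)\tau\rceil$ and $s=mt$. The expected total number of probes is at most $s/10$.

Choose a round uniformly. By Markov's inequality, the probability that more than $s$ probes precede it is at most $1/10$. So is the probability that the round makes more than $t$ probes. Let $\rho_f$ be the mixed state of the memory before the round, replaced by the zero memory if more than $s$ probes have occurred. This state is $s$-sparse and independent of the round's $y$.

Running one round and cutting it off after $t$ probes is an algorithm that does not depend on $f$. On $\rho_f$, it outputs $f(y)$ with probability at least $2/3-1/5>1/4$. Lemma~\ref{lem:sampling} gives
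\[ (mt)^{-16t}\le2^{-w/2}+2^{16tw-nw/2}. \]
Suppose that $t\le\min\{n/64,\,m/100\}$. Then the left side is at least $m^{-32t}\ge2^{-w/3}$. Since $n\ge64t\ge64$, the right side is at most $2^{1-w/2}$, a contradiction. Hence $t>\min\{n/64,\,m/100\}=\Omega(d(m))$, and $\tau=\Omega(d(m))$.
\end{proof}

\begin{remark}\label{rem:steer}
Steerability cannot be dropped. Take the updates $x\gets x+1$, $y\gets y+a$, and $y\gets xy$, with a query for $y$. By Horner's rule, a segment can encode a polynomial with $\Omega(m)$ free coefficients, and contexts can evaluate it at every nonnegative integer. So $d(m)=\Theta(m)$.

Yet $O(\sqrt m)$ amortized probes suffice. Split the timeline into $O(\sqrt m)$ blocks of $O(\sqrt m)$ calls. Each block adds a fixed amount to $x$, and applies to $y$ an affine map that depends on the incoming $x$. An edit changes each incoming $x$ by at most one. Tabulate each block's map for the values of $x$ within $\sqrt m$ of its current incoming value. Rebuild a table when its block is edited, and rebuild everything every $\sqrt m$ operations. A query then reads $O(1)$ words per block.
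\end{remark}

\section{A Gap Between Bounded and Linear Dimension}\label{sec:gap}

In this section, we prove Theorem~\ref{thm:gap}, beginning with periodic histories.

\begin{lemma}\label{lem:periodic}
For every pattern $\sigma$, either $d(\sigma^n)\ge n$ for all $n$, or $d(\sigma^n)$ is bounded.
\end{lemma}

\begin{proof}
Group the columns of $J_{\sigma^n}$ into $n$ blocks, one for each copy of $\sigma$. Call a block \emph{redundant} if all its columns lie in the span of the later blocks. Suppose that no block is redundant, for any $n$. Then adding the blocks from last to first raises the rank each time, so $d(\sigma^n)\ge n$.

Otherwise, some block $j$ is redundant in some $J_{\sigma^n}$. For $n'\ge n$, apply Lemma~\ref{lem:extend} to each occurrence of $\sigma^n$ in $\sigma^{n'}$. Blocks $j,j+1,\dots,j+n'-n$ of $J_{\sigma^{n'}}$ are all redundant. The remaining $n-1$ blocks therefore span the column space, whatever $n'$ is.
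\end{proof}

To reduce other histories to periodic ones, we shorten runs of skippable updates. Let $\nu$ be the pattern listing each skippable type once. Introduce a variable $z_c$ for each context. Let $R(\sigma)\subseteq\QQ[z]$ be the ideal of \defn{relations} of $\sigma$, that is, the kernel of the substitution $z_c\mapsto F_{\sigma,c}$. Then $\QQ[z]/R(\sigma)$ is a domain of transcendence degree $d(\sigma)$.

Removing a skippable type from a pattern amounts to fixing its arguments. This preserves all relations, so it cannot increase the dimension.

\begin{lemma}\label{lem:runs}
If $d(\nu^n)$ is bounded, then there is an $L$ such that $R(\nu^n)=R(\nu^L)$ for all $n\ge L$. Moreover, $d(\sigma'\nu^n\sigma'')\le d(\sigma'\nu^L\sigma'')$ for all $n\ge L$ and all patterns $\sigma',\sigma''$.
\end{lemma}

\begin{proof}
We have $R(\nu^{n+1})\subseteq R(\nu^n)$. So $d(\nu^n)$ is nondecreasing, and is constant from some $L$ onward. For $n\ge L$, the map $\QQ[z]/R(\nu^n)\to\QQ[z]/R(\nu^L)$ is a surjection between domains of the same finite transcendence degree.

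Such a map is injective. Indeed, a transcendence basis of the image lifts to one of the source. A nonzero element of the kernel would satisfy a polynomial equation over this basis with nonzero constant term. That term would map to zero, contradicting independence in the image.

Finally, take a relation of $\sigma'\nu^L\sigma''$. For each choice of integer arguments for $\sigma'$ and $\sigma''$, it becomes a relation of $\nu^L$, and hence of $\nu^n$. It is therefore a relation of $\sigma'\nu^n\sigma''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By Theorem~\ref{thm:dim}, it suffices to show that $d(m)$ is $O(1)$ or $\Omega(m)$. Nothing before the last overwriting update of a pattern affects any answer. By Lemma~\ref{lem:extend}, that update adds $O(1)$ to the dimension. So we may ignore overwriting types.

If $d(\nu^n)$ is unbounded, then $d(m)=\Omega(m)$ by Lemma~\ref{lem:periodic}. Otherwise take $L$ from Lemma~\ref{lem:runs}. If there is no exceptional type, every pattern has dimension at most $d(\nu^L)$, and we are done.

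So let $u$ be the exceptional type. A pattern with $j$ occurrences of $u$ arises from $(\nu^nu)^j\nu^n$, for large $n$, by removing skippable types. Shortening one run at a time bounds its dimension by
\[ d\bigl((\nu^Lu)^j\nu^L\bigr)\le d\bigl((\nu^Lu)^j\bigr)+d(\nu^L). \]
Now apply Lemma~\ref{lem:periodic} to $\nu^Lu$. Either the right side is bounded, or the powers of $\nu^Lu$ show that $d(m)=\Omega(m)$.
\end{proof}

\section{The Trichotomy}\label{sec:tri}

In this section, all updates are skippable, and we prove Theorem~\ref{thm:tri}. Every segment now has the same effect as some $\nu^n(a)$, for every sufficiently large $n$.

\begin{lemma}\label{lem:steer}
There is a $K$ such that a polynomial $f\in\QQ[x]$ vanishes on all reachable states if and only if $f(P_{\nu^K}(x_0,y))$ is the zero polynomial in $y$. In particular, $\ADT$ is steerable.
\end{lemma}

\begin{proof}
The kernel $I_n$ of $f\mapsto f(P_{\nu^n}(x_0,y))$ is a prime ideal, and skipping gives $I_n\supseteq I_{n+1}$. A chain of prime ideals in $\QQ[x]$ has at most $k$ strict inclusions. So the chain stabilizes at some $I_K=\bigcap_nI_n$.
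\end{proof}

A \defn{matrix representation} of $\ADT$ consists of a vector $\gamma\in\QQ^r$, an $r\times r$ matrix $A_u(a)$ for each update type, and a row vector $\lambda_q(b)$ for each query type. The entries are polynomials over $\QQ$. For a segment $X=u_1(a_1)\cdots u_n(a_n)$, write $A(X)=A_{u_n}(a_n)\cdots A_{u_1}(a_1)$. We require that the answer to $q(b)$ after $X$ always equal $\lambda_q(b)A(X)\gamma$.

\begin{lemma}\label{lem:matrix}
The following are equivalent: (i) $d(m)$ is bounded; (ii) $\ADT$ is tame; (iii) $\ADT$ has a matrix representation. All three hold if $\ADT$ is commutative.
\end{lemma}

\begin{proof}
Given (iii), each $F_{\sigma,c}$ is a linear function of the $r^2$ entries of $A(\sigma(a))$, which gives (i). Each call contributes only one matrix factor, which gives (ii).

We next show that each of (i) and (ii) implies the following statement:
\begin{quote}
$(*)$ The polynomials $o(P_{\nu^K}(x_0,y))$, over all observables $o$, have bounded degree in $y$.
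\end{quote}
For (ii) this is immediate, since $y$ consists of the arguments of $O(1)$ calls.

Assume (i), and take $L$ from Lemma~\ref{lem:runs}. Consider the contexts $c=(\nu^K(y),\text{empty},q(b))$. Their polynomials $F_{\nu^L,c}$ have bounded degree, so finitely many of them span the rest:
\[ F_{\nu^L,c}=\sum_{i=1}^h\mu_i(c)\,F_{\nu^L,c_i}. \]
These equations are relations of $\nu^L$, so they hold with any $\nu^n$, $n\ge L$, in its place. Thus for every middle segment, the answer as a function of $c$ lies in the span of $\mu_1,\dots,\mu_h$. For each $q$, these answers are polynomials in $(y,b)$. They span a finite-dimensional space, so they have bounded degree. This proves $(*)$.

Now assume $(*)$. By Lemma~\ref{lem:steer}, the observables, viewed as functions on reachable states, span a finite-dimensional space. Let $o=(o_1,\dots,o_r)^{\mathsf T}$ be a basis consisting of observables. For every integer $a$, the polynomial $o_i(P_u(x,a))$ is an observable. By interpolation, its coefficient at each monomial in $a$ is a linear combination of observables. So on reachable states,
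\[ o(P_u(x,a))=A_u(a)\,o(x) \]
for a polynomial matrix $A_u$. Likewise $Q_q(x,b)=\lambda_q(b)\,o(x)$. Taking $\gamma=o(x_0)$ gives (iii).

Finally, if $\ADT$ is commutative, we may move $\sigma(a)$ to the front of any timeline. Every $F_{\sigma,c}$ is then a polynomial in the $k$ coordinates of $P_\sigma(x_0,a)$, so $d(m)\le k$.
\end{proof}

Suppose now that $\ADT$ is tame, and fix a representation with $r$ as small as possible. As usual for weighted automata \cite{Schutz}, the vectors $A(X)\gamma$ span $\QQ^r$, since otherwise we could restrict the representation to their span. Dually, the rows $\lambda_q(b)A(X)$ span all row vectors. Choosing a basis of each kind gives $r^2$ fixed \defn{test contexts}. Their answers on any segment $X$ form the matrix $\Lambda A(X)\Gamma$, where $\Lambda$ and $\Gamma$ are fixed and invertible.

So the answers determine $A(X)$. In particular, a skipped call has the identity matrix, and $\ADT$ is commutative exactly when all the matrices $A_u(a)$ commute. Because $p$ is large, these statements remain true modulo $p$.

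\begin{lemma}\label{lem:easy}
If $\ADT$ is tame, full retroactivity costs $O(\log m)$. If $\ADT$ is commutative, partial retroactivity costs $O(1)$.
\end{lemma}

\begin{proof}
For the first claim, use the tree of Lemma~\ref{lem:tree}. Here each node can simply store the matrix $A(X)$ of its segment.

For the second, the matrices $A_u(a)$ generate a commutative algebra over $\FF_p$. It is a product of at most $r$ local algebras, and in each factor every element is invertible or nilpotent. For each factor, maintain the product of the invertible components of the calls in the timeline. Also maintain a doubly linked list of the calls whose components are nilpotent.

An edit performs one multiplication, division, or list operation per factor. A product of $r$ commuting nilpotent $r\times r$ matrices is zero, so a query reads at most $r$ entries of each list. To find a call from its position, give each call a record numbered by $\lceil\log m\rceil$ bits, and keep these numbers in timeline order. The whole sequence fits in $O(1)$ words.
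\end{proof}

\begin{lemma}\label{lem:log}
Let $\ADT$ be tame. For zero-error randomized data structures, full retroactivity has amortized cost $\Omega(\log m)$ if the updates affect some answer. Partial retroactivity has amortized cost $\Omega(\log m)$ if $\ADT$ is not commutative.
\end{lemma}

\begin{proof}
\emph{Many distinguishable calls.} In the full case, choose an integer call $u(a^*)$ whose matrix is not the identity, and let $\varphi(B)=B$. In the partial case, choose $u(a^*)$ whose matrix fails to commute with the matrix $H$ of another integer call, and let $\varphi(B)=B^{-1}HB$.

Let $a^0$ be an argument that skips $u$, and put $g(z)=A_u(a^0+z(a^*-a^0))$. Then $g(0)=I$, so $\det g(z)$ is a nonzero polynomial. By the choice of $a^*$, some entry of $\varphi(g(z))$ is a nonconstant rational function of degree $O(1)$. This remains true modulo $p$. So there is a set $Z\subseteq\FF_p$ of size at least $2^{w/2}$ on which $g(z)$ is invertible and $z\mapsto\varphi(g(z))$ is injective.

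\emph{Inspecting a prefix.} Consider a timeline whose calls have invertible matrices. Let $B$ be the matrix of a given prefix. We define an \emph{inspection} of this prefix, which takes $O(1)$ operations and leaves the timeline unchanged.

In the full case, surround the prefix with each test context in turn, and thereby learn $B$.

In the partial case, first use the test contexts to learn the matrix $T$ of the whole timeline. Then temporarily insert a segment with matrix $C$ after the prefix, and learn the new product $TB^{-1}CB$. This reveals $B^{-1}CB$. The algebra $\mathcal M$ generated by the update matrices over $\FF_p$ is spanned by the matrices of at most $r^2$ segments, each of length at most $r^2$. So $O(1)$ operations reveal $B^{-1}CB$ for every $C\in\mathcal M$.

In either case, suppose that $B=Ug(z)V$, where $z\in Z$ and $U,V$ are known products of invertible update matrices. Then the inspection determines $z$. In the partial case, take $C=UHU^{-1}\in\mathcal M$ to obtain $V^{-1}\varphi(g(z))V$.

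\emph{Information transfer.} We now follow \cite{PD}. Let $n$ be a power of two between $m/4$ and $m/2$, and let $\pi$ be the bit-reversal permutation of $\{0,\dots,n-1\}$. Start by inserting $n$ skipped calls. In round $i=0,\dots,n-1$:
\begin{itemize}
\item Inspect the prefix ending at position $\pi(i)$.
\item Replace the call at $\pi(i)$ by the call with matrix $g(z_i)$, for an independent uniform $z_i\in Z$.
\end{itemize}

Consider a dyadic interval of rounds, with first half $I$ and second half $I'$, each of size $h$. Fix the data structure's random bits and all $z_i$ with $i\notin I$. In sorted order, the positions in $\pi(I)$ and $\pi(I')$ alternate, beginning with $\pi(I)$. Read from left to right, each inspection made during $I'$ therefore involves one new unknown factor. So these inspections determine all $z_i$ with $i\in I$, which have entropy at least $hw/2$.

Let $W$ be the set of cells probed during both $I$ and $I'$. The memory before $I$ is fixed. So the addresses of the cells in $W$, with their contents at the end of $I$, suffice to simulate $I'$. This information has a prefix-free encoding of $(2w+1)|W|+1$ bits. Hence $\EE|W|=\Omega(h)$.

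Charge each cell of $W$ to its first probe during $I'$. The previous probe to that cell occurred during $I$, and these two rounds determine the dyadic interval. So no probe is charged twice. Summing over all dyadic intervals gives $\Omega(n\log n)$ expected probes for $O(n)$ operations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
Lemmas~\ref{lem:matrix}, \ref{lem:easy}, and~\ref{lem:log} give the first two rows. If $\ADT$ is not tame, then $d(m)$ is unbounded by Lemma~\ref{lem:matrix}. Since $d(m)\le d(\nu^m)$, Lemma~\ref{lem:periodic} gives $d(m)=\Omega(m)$. Lemma~\ref{lem:steer} and Theorem~\ref{thm:dim} then give the quantum $\Omega(m)$ bound for partial, and hence full, retroactivity. Storing the timeline and replaying it gives $O(m)$.
\end{proof}

\section{Conclusion}

For steerable arithmetic data structures with long words, resistance to retroactivity has a single cause: stretches of history that have no short summary. When updates are skippable, this is an algebraic butterfly effect. If an answer can depend with unbounded degree on one past update, then replaying history is optimal, even for a quantum computer. If it cannot, then history is a product of constant-size matrices.

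We leave two questions open. First, does the gap hold for every steerable ADT? Theorem~\ref{thm:dim} reduces this to algebra. With several non-skippable update types, could $d(m)$ be unbounded but sublinear? By Lemma~\ref{lem:periodic}, the powers of each fixed pattern would have bounded dimension in such an example.

Second, what happens with words of $O(\log m)$ bits? The classification may change, because a preprocessed polynomial over a small field can be evaluated in polylogarithmic time \cite{KU}. An unconditional polynomial lower bound in that regime would be a major advance in cell-probe complexity.

\end{document}
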